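\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{A Short Proof of Stability for Gaussian Minimal Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Heilman's \emph{Stable Gaussian Minimal Bubbles} asserts that the cones over a regular simplex still minimize Gaussian surface area after a small penalty on the first moments is added. We prove this theorem for $m$ sets of equal volume, with the original constant when $m\leq4$ and with an explicit dimension-independent constant for every $m$. For all other volumes we show that the statement is false, and we prove a corrected one in which the moments are weighted. The proof uses neither the regularity theory of minimal clusters nor the Milman--Neeman multi-bubble theorem, which it recovers.
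\end{abstract}
\maketitle

\section{Introduction}

Milman and Neeman \cite{MN} proved that the cones over a regular simplex have the least Gaussian surface area among partitions of $\R^{n+1}$ into $m\leq n+2$ sets of given Gaussian volumes. For two sets, Barchiesi, Brancolini and Julin \cite{BBJ} obtained a sharp stability estimate by showing that half spaces remain optimal when the barycenter is penalized. Heilman \cite{H19} stated the corresponding result for $m\geq3$. His argument passes through the regularity of minimizers near triple and quadruple junctions, curvature bounds and second variation formulas, and it appeals to \cite{MN}. Here we give a direct argument that applies to an arbitrary partition.

\subsection{The Multi-Bubble Problem with a Stability Term}

For $k\geq1$, let $\gamma_k(x):=(2\pi)^{-k/2}e^{-|x|^2/2}$. For a measurable partition $\Omega=(\Omega_1,\ldots,\Omega_m)$ of $\R^{n+1}$, define, with the normalization of \cite{H19},
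\[
\Sigma_{ij}:=\partial^*\Omega_i\cap\partial^*\Omega_j,\qquad
\Area(\Omega):=\sum_{i<j}\int_{\Sigma_{ij}}\gamma_n\,d\mathcal H^n,\qquad
z^{(i)}:=\int_{\Omega_i}x\gamma_{n+1}(x)\,dx.
\]
Here $\partial^*$ is the reduced boundary. The area is infinite unless every $\Omega_i$ has locally finite perimeter, and null sets are ignored. We say that $\Omega$ consists of \textbf{cones over a regular simplex} if
\begin{equation}\label{cones}
\Omega_i=w+\{x\in\R^{n+1}\colon\langle x,v_i\rangle=\max_j\langle x,v_j\rangle\},\qquad\forall\,1\leq i\leq m,
\end{equation}
where $w\in\R^{n+1}$ and $v_1,\ldots,v_m$ are the vertices of a centered regular simplex.

\begin{prob}[\textbf{Penalized Multi-Bubble Problem}, {\cite[Problem 1.4]{H19}}]\label{prob}
Fix $3\leq m\leq n+2$, $\epsilon>0$, and positive $a_1,\ldots,a_m$ with sum $1$. Choose $w$ so that the cones \eqref{cones} have Gaussian volumes $a_1,\ldots,a_m$. Among all partitions with these volumes, minimize
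\[
\Area(\Omega)+\epsilon\sqrt{\frac\pi2}\,\sum_{i=1}^m\Big|\int_{\Omega_i}(x-w/a_i)\gamma_{n+1}(x)\,dx\Big|^2.
\]
\end{prob}

Minimizers exist by compactness in $BV$. Since $\sum_iz^{(i)}=0$, the last sum equals
\begin{equation}\label{pen}
\sum_{i=1}^m|z^{(i)}-w|^2=\sum_{i=1}^m|z^{(i)}|^2+m|w|^2,
\end{equation}
so $w$ contributes only a constant.

The Main Theorem of \cite{H19} (Theorem 1.5 there) says that the minimizers are cones over a regular simplex, for $\epsilon=\frac1{100}(m+|w|^2)^{-1}$ if $m\leq4$, and for some $\epsilon>0$ independent of $n$ if $m\geq5$. That statement cannot be proved for all volumes, because it is false unless they are equal. The following theorem decides every case.

\begin{theorem}[\textbf{Main Theorem}]\label{main}\hfill
\begin{itemize}
\item[(i)] Let $a_1=\cdots=a_m=1/m$. Suppose that $m\leq4$ and $\epsilon\leq\frac1{100m}$, or that $m$ is arbitrary and $\epsilon\leq\frac1{12m^3}$. Then the minimizers of Problem \ref{prob} are exactly the cones over a regular simplex with these volumes.
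\item[(ii)] If $a_1,\ldots,a_m$ are not all equal, then there is no $\epsilon>0$ for which cones over a regular simplex minimize Problem \ref{prob}.
\end{itemize}
\end{theorem}

\begin{remark}
Using topological boundaries in place of reduced boundaries can only increase the area. It changes nothing for the cones, or for their competitors in (ii). So Theorem \ref{main} holds with that convention as well.
\end{remark}

The failure in (ii) disappears once the moments are weighted correctly. Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$, let $E:=\{y\in\R^m\colon\sum_iy_i=0\}$, and let $\nu_{ij}:=(e_j-e_i)/\sqrt2$. Let $\Omega^*$ be cones over a regular simplex with volumes $a=(a_1,\ldots,a_m)$ and interfaces $\Sigma^*_{ij}$. Define
\begin{equation}\label{Kdef}
A_{ij}:=\frac1{\sqrt\pi}\int_{\Sigma_{ij}^*}\gamma_n\,d\mathcal H^n,\qquad
K:=\sum_{i<j}A_{ij}\nu_{ij}\nu_{ij}^T,\qquad
Q(\Omega):=\sum_{i,j=1}^m(K^{-1})_{ij}\langle z^{(i)},z^{(j)}\rangle.
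\end{equation}
The inverse is taken on $E$ and extended by zero, and $\|K^{-1}\|$ denotes its operator norm. For equal volumes, $Q$ is a multiple of $\sum_i|z^{(i)}|^2$.

\begin{theorem}[\textbf{Stability for Arbitrary Volumes}]\label{stab}
Let $3\leq m\leq n+2$, and put
\[
\alpha:=\min_ia_i,\qquad\Lambda:=\|K^{-1}\|\tr K,\qquad C(a):=\frac43(1+\Lambda)\Big(\frac{50}\alpha+\frac4{\alpha^2}\Big).
\]
Every partition $\Omega$ of $\R^{n+1}$ with volumes $a$ satisfies
\[
0\leq Q(\Omega^*)-Q(\Omega)\leq\frac{C(a)}{\sqrt\pi}\big(\Area(\Omega)-\Area(\Omega^*)\big).
\]
The first inequality is an equality exactly for cones over a regular simplex. Consequently, these cones are the only minimizers of $\pi^{-1/2}\Area+\kappa Q$ whenever $0\leq\kappa<1/C(a)$.
\end{theorem}

The case $\kappa=0$ is the theorem of \cite{MN}. For equal volumes, the first inequality is the volume-constrained Propeller Conjecture \cite[Conjecture 1.16]{H19}, which is listed as open in \cite{H26}. So the Main Corollary \cite[Theorem 1.6]{H19} holds for equal volumes without assuming that conjecture.

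\subsection{The Method and Earlier Work}

The proof has two halves. The first half shows that an optimal transport value is concave in the covariance of the Gaussian. This gives a sharp bound on first moments, which we integrate along the Ornstein--Uhlenbeck semigroup, in the spirit of Bakry and Ledoux \cite{BL}, to bound surface area. This half is a Gaussian version of Wang's recent approach to the spherical multi-bubble problem \cite{W}, which goes from concavity in a Gram matrix to a moment inequality, and then to perimeter. In particular, the idea of the proof of Lemma \ref{concave} is Wang's: bound the variance on each interface, and remove the means by rotations.

The second half proves stability. We replace the partition by one with simplicial sections in a larger space, in analogy with constructions of Ehrhard \cite{Eh} and Bobkov \cite{Bob} for one set. We then apply the surface area bound a second time, translating only in directions that preserve volumes to first order. Such translations drive the second variation arguments of \cite{MR,BBJ,MN,H19}. Here they are random and of finite size, so no minimizer is needed. For two sets, noise was used to prove stability in \cite{MoN,El}.

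The first variation obstruction in Theorem \ref{main}(ii) is of the kind found for noise stability by Heilman, Mossel and Neeman \cite{HMN}.

\subsection{Organization}
\begin{itemize}
\item Section \ref{secpre} fixes notation and lists the three classical theorems that we use.
\item Sections \ref{secmom} and \ref{secarea} prove the bounds on moments and on surface area.
\item Theorem \ref{stab} is proven in Section \ref{secstab}.
\item Theorem \ref{main} is proven in Section \ref{secmain}.
\end{itemize}

\section{Preliminaries and Notation}\label{secpre}

For matrices, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Hilbert--Schmidt inner product and norm, and $\|\cdot\|$ is the operator norm. On any Euclidean space, $\gamma$ is the standard Gaussian probability density, and $\E$ of a function is its integral against $\gamma$. On $\R$ we write $\phi$ for the density and $\Phi$ for the distribution function. Let $\Delta_m\subseteq\R^m$ be the set of probability vectors, and let $\Delta_m^\circ$ consist of those with positive entries.

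We identify a partition of $\R^d$ with the function $f=\sum_ie_i1_{\Omega_i}$, so that $\E f$ is its vector of volumes. The following results are classical.
\begin{itemize}
\item[(A)] (De Giorgi; see \cite[Chapters 15 and 29]{Mag}.) If the $\Omega_i$ have locally finite perimeter, then $Df=\sum_{i<j}(e_j-e_i)N_{ij}^T\,\mathcal H^{d-1}|_{\Sigma_{ij}}$, where $N_{ij}$ is the unit normal pointing into $\Omega_j$. For $u\in\Sigma_{ij}$, the functions $y\mapsto f(u+sy)$ converge in $L^1_{\rm loc}$, as $s\to0^+$, to the function equal to $e_j$ on $\{\langle y,N_{ij}(u)\rangle>0\}$ and to $e_i$ elsewhere.
\item[(B)] (Gaussian isoperimetry \cite{ST,Bor}.) A set $U\subseteq\R^d$ of locally finite perimeter satisfies $\int_{\partial^*U}\gamma\,d\mathcal H^{d-1}\geq\phi(\Phi^{-1}(\E1_U))$.
\item[(C)] (Poincar\'e inequality \cite{BrL}.) For a standard Gaussian conditioned on a convex set with nonempty interior, the variance of a smooth Lipschitz function $u$ is at most the mean of $|\nabla u|^2$.
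\end{itemize}

For a positive semidefinite operator $S$ on $E$, define the weighted surface area
\[
P_S(f):=\int\gamma\,|S^{1/2}Df|=\sum_{i<j}|S^{1/2}(e_j-e_i)|\int_{\Sigma_{ij}}\gamma\,d\mathcal H^{d-1}.
\]
Being a total variation, it is lower semicontinuous under $L^1_{\rm loc}$ convergence. We write $P:=P_{\Id}=\pi^{-1/2}\Area$.

The \textbf{moment matrix} of a measurable $f\colon\R^d\to\Delta_m$ is $M(f):=\E[f(x)x^T]$. It maps $\R^d$ into $E$. For a partition its rows are the $z^{(i)}$, and $M(f)=\int\gamma\,Df$ if $P(f)<\infty$. If $u\in E$ is a unit vector, then $\langle u,f\rangle$ stays within $1/\sqrt2$ of a constant. Since $\E|x_1|=\sqrt{2/\pi}$, it follows that
\begin{equation}\label{opnorm}
\|M(f)\|\leq1/\sqrt\pi.
\end{equation}

\subsection{Simplicial Partitions}

Let $\chi$ be the partition of $E$ with $\chi(y)=e_i$ when $y_i$ is the largest coordinate of $y$. The distributional Hessian of $y\mapsto\max_iy_i$ is
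\[
D\chi=\nu\nu^T\sigma,
\]
where $\sigma$ is $\sqrt2\,\mathcal H^{m-2}$ on the interfaces of $\chi$, and $\nu=\nu_{ij}$ on the interface between the $i$-th and $j$-th sets. For $S\geq0$, $\lambda\in E$ and $p\in\Delta_m$, define
\[
F(S,\lambda):=\E\max_i(\lambda+S^{1/2}y)_i,\qquad W_S(p):=\inf_{\lambda\in E}\big[F(S,\lambda)-\langle\lambda,p\rangle\big].
\]
The function $W$ is nonnegative and upper semicontinuous in $p$. It is continuous in $S$, uniformly in $p$. If $f\colon\R^d\to\Delta_m$, and $R\colon\R^d\to E$ is linear, then $\langle f(x),\lambda+Rx\rangle\leq\max_i(\lambda+Rx)_i$. Taking expectations,
\begin{equation}\label{dual}
\langle M(f),R\rangle\leq W_{RR^T}(\E f).
\end{equation}

Now let $S>0$ and $p\in\Delta_m^\circ$. Then $F$ is smooth, and its Hessian in $\lambda$ is $\sum_{i<j}A_{ij}\nu_{ij}\nu_{ij}^T$. Here $A_{ij}>0$ is the integral, against $\sigma$ on the $ij$ interface, of the Gaussian density with mean $\lambda$ and covariance $S$. Also $F(S,\lambda)\geq\max_i\lambda_i$. So the function minimized in $W_S(p)$ is strictly convex and coercive. Its minimizer $\lambda$ depends smoothly on $(S,p)$, and is determined by $\E\chi(\lambda+S^{1/2}y)=p$. Let $K_S(p)$ be the Hessian at this point. The partition $y\mapsto\chi(\lambda+S^{1/2}y)$ has moment matrix $K_S(p)S^{1/2}$, and it gives equality in \eqref{dual} for $R=S^{1/2}$. This observation, Legendre duality, and the heat equation give respectively
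\begin{equation}\label{ids}
W_S(p)=\tr(K_S(p)S),\qquad\nabla_p^2W_S(p)=-K_S(p)^{-1},\qquad\nabla_SW_S(p)=\tfrac12K_S(p).
\end{equation}
For $S=\Id$, the first two identities appear in \cite{MN}.

When $S=\Id$ we write $\lambda(p)$, $A_{ij}(p)$, $K(p)$, and $J(p):=W_{\Id}(p)=\tr K(p)$. The cones \eqref{cones} with volumes $a$ are exactly the partitions $f^*(x)=\chi(\lambda(a)+Ux)$, where $U\colon\R^{n+1}\to E$ satisfies $UU^T=\Id$. So $K(a)$ is the matrix in \eqref{Kdef}, and
\begin{equation}\label{model}
M(f^*)=K(a)U,\qquad P_S(f^*)=\sum_{i<j}A_{ij}(a)|S^{1/2}\nu_{ij}|,\qquad P(f^*)=Q(f^*)=J(a).
\end{equation}

\begin{lemma}\label{taylor}
Let $q$ be a random element of $\Delta_m^\circ$ with mean $a$, and let $\alpha=\min_ia_i$. Then
\[
\E J(q)\geq J(a)-\sqrt{\pi/2}\,\alpha^{-1}\,\E|q-a|^2.
\]
\end{lemma}
\begin{proof}
Let $c:=\sqrt{8/\pi}$. We have $\phi\geq c\Phi(1-\Phi)$. Indeed, the difference is even and vanishes at $0$ and $\infty$, and its derivative $\phi(t)[c(2\Phi(t)-1)-t]$ is first positive and then negative on $(0,\infty)$.

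Fix $p\in\Delta_m^\circ$, and let $\xi,\xi'$ be independent Gaussian vectors in $\R^m$ with mean $\lambda=\lambda(p)$ and identity covariance. Differentiating $p_i=\mathbb P(\xi_i=\max_k\xi_k)$ in $\lambda_j$ gives
\[
\tfrac12A_{ij}(p)=\int_\R\phi(t-\lambda_i)\phi(t-\lambda_j)\prod_{k\neq i,j}\Phi(t-\lambda_k)\,dt
\geq c\,\mathbb P\big(\xi_i=\max_k\xi_k,\ \xi_j'>\xi_i\big).
\]
Adding the same bound with $(i,\xi)$ and $(j,\xi')$ exchanged, we get
\begin{equation}\label{Alow}
A_{ij}(p)\geq\sqrt{8/\pi}\,p_ip_j.
\end{equation}
Hence $K(p)\geq\sqrt{2/\pi}\,(\mathrm{diag}(p)-pp^T)$. By Cauchy--Schwarz, $\langle K(p)^{-1}v,v\rangle\leq\sqrt{\pi/2}\sum_iv_i^2/p_i$ for $v\in E$. Take $v=q-a$, so that $a_i+tv_i\geq(1-t)\alpha$. By \eqref{ids},
\[
J(a)+\langle\nabla J(a),v\rangle-J(q)=\int_0^1(1-t)\langle K(a+tv)^{-1}v,v\rangle\,dt\leq\sqrt{\pi/2}\,\alpha^{-1}|v|^2.
\]
Now take expectations.
\end{proof}

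\section{Concavity and Gaussian Moments}\label{secmom}

The next Lemma is the Gaussian counterpart of the Gram concavity in \cite[Section 3]{W}.

\begin{lemma}[\textbf{Concavity in the Covariance}]\label{concave}
For $p\in\Delta_m^\circ$, the function $S\mapsto W_S(p)$ is concave. Consequently,
\begin{equation}\label{tangent}
W_{S'}(p)\leq\tfrac12\tr\big(K_S(p)(S+S')\big),\qquad\forall\,S>0,\ S'\geq0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $S>0$, with $\lambda$ and $A_{ij}$ as above, and let $R:=S^{1/2}$. Write $W''[H]$ for the second derivative of $W$ at $S$ in the direction $H$. Each interface $\Gamma_{ij}$ of $x\mapsto\chi(\lambda+Rx)$ is a translated simplicial cone of dimension $m-2$. Let $\E_{ij}$ denote the average over $\Gamma_{ij}$ with weight $\gamma$.

Given $\eta\in E$ and a linear $B\colon E\to E$, put $\ell_{ij}(x):=\langle\nu_{ij},\eta+Bx\rangle$. By definition of $W$,
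\[
W_{(R+tB)(R+tB)^T}(p)\leq\E\max_i\big(\lambda+t\eta+(R+tB)x\big)_i-\langle\lambda+t\eta,p\rangle,
\]
with equality at $t=0$. Compare second derivatives at $t=0$, using \eqref{ids} on the left and $D\chi=\nu\nu^T\sigma$ on the right. (The chain rule on the right is justified by mollifying the maximum, since the Gaussian vector is nondegenerate.) We get
\begin{equation}\label{hess}
W''[BR+RB^T]\leq\sum_{i<j}A_{ij}\big(\E_{ij}\ell_{ij}^2-|B^T\nu_{ij}|^2\big).
\end{equation}

If $\E_{ij}\ell_{ij}=0$, then the $ij$ term is nonpositive by (C). It is in fact negative unless $b:=B^T\nu_{ij}$ vanishes. Indeed, equality forces $b$ to be tangent to $\Gamma_{ij}$ and $\ell_{ij}$ to be extremal in (C). Then $\E_{ij}\langle b,\nabla u\rangle=\E_{ij}[\ell_{ij}u]$ for all $u\in C_0^\infty(E)$. Integrating by parts, $b$ is orthogonal to the normals of the $m-2$ facets of $\Gamma_{ij}$. These normals span its tangent space, so $b=0$.

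It remains to make the means vanish. For antisymmetric $\omega\colon E\to E$ and $\eta\in E$, consider the linear map
\[
(\omega,\eta)\mapsto\big(\E_{ij}\langle\nu_{ij},\eta+R\omega x\rangle\big)_{i<j}.
\]
Suppose $(\omega,\eta)$ is in its kernel, and take $B=R\omega$. The left side of \eqref{hess} is zero, so the previous paragraph gives $B=0$. Hence $\omega=0$ and $\eta=0$. Since $\binom{m-1}2+(m-1)=\binom m2$, the map is bijective. So, given a symmetric $H$, we can choose $\omega$ and $\eta$ such that all $\E_{ij}\ell_{ij}$ vanish for $B=\frac12HR^{-1}+R\omega$. Then \eqref{hess} gives $W''[H]\leq0$. Finally, \eqref{tangent} is the tangent plane inequality, by \eqref{ids}.
\end{proof}

\begin{cor}[\textbf{Moment Bound}]\label{moment}
If $f\colon\R^d\to\Delta_m$ has mean $p\in\Delta_m^\circ$ and $S>0$, then
\[
\langle M(f),K_S(p)^{-1}M(f)\rangle\leq W_S(p).
\]
\end{cor}
\begin{proof}
Let $R:=K_S(p)^{-1}M(f)$. By \eqref{dual} and \eqref{tangent},
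\[
\langle M(f),R\rangle\leq W_{RR^T}(p)\leq\tfrac12W_S(p)+\tfrac12\langle M(f),R\rangle.\qedhere
\]
\end{proof}

\section{A Weighted Multi-Bubble Inequality}\label{secarea}

For $0\leq\rho<1$ and $f\colon\R^d\to\Delta_m$, put
\[
s:=\sqrt{1-\rho^2},\qquad f_x(y):=f(\rho x+sy),\qquad T_\rho f(x):=\E f_x.
\]
The Ornstein--Uhlenbeck operator $T_\rho$ satisfies
\begin{equation}\label{ou}
\nabla T_\rho f(x)=\frac\rho sM(f_x),\qquad\rho\frac{\partial}{\partial\rho}T_\rho f=-(\Delta-\langle x,\nabla\rangle)T_\rho f.
\end{equation}

\begin{lemma}[\textbf{Surface Area Bound}]\label{area}
Let $f$ be a partition with $\E f=a\in\Delta_m^\circ$ and $P(f)<\infty$. Then, for all $S\geq0$ and $0\leq\rho<1$,
\[
W_S(a)\leq s^{-1}\,\E W_S(T_\rho f)\leq P_S(f).
\]
\end{lemma}
\begin{proof}
By continuity, assume $S>0$. We show that the middle term is nondecreasing in $\rho$, and that its limit as $\rho\to1$ is at most $P_S(f)$.

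For monotonicity, we may replace $f$ by $(1-\eta)f+\eta a$ and then let $\eta\to0^+$. This function takes values in a compact subset of $\Delta_m^\circ$, so we can differentiate and integrate by parts. By \eqref{ids}, \eqref{ou} and Corollary \ref{moment},
\[
\frac{d}{d\rho}\E W_S(T_\rho f)=-\frac{\rho}{s^2}\,\E\big\langle M(f_x),K_S(\E f_x)^{-1}M(f_x)\big\rangle\geq-\frac\rho{s^2}\,\E W_S(T_\rho f).
\]
Since $\frac d{d\rho}s^{-1}=\rho s^{-3}$, monotonicity follows.

For the limit, let $\theta_\rho(x):=W_S(\E f_x)/P_S(f_x)$. For any $p\in\Delta_m^\circ$, the number $W_S(p)$ is a sum of integrals of $(S^{1/2}y)_i$ over sets of Gaussian volume $p_i$. So it is at most $\|S\|^{1/2}\sum_i\phi(\Phi^{-1}(p_i))$. By (B), $\theta_\rho$ is therefore bounded by a constant depending only on $S$. Next,
\[
P_S(f_x)=s^{1-d}\int\gamma\Big(\frac{u-\rho x}s\Big)|S^{1/2}Df|(du),\qquad
\gamma(x)\gamma\Big(\frac{u-\rho x}s\Big)=\gamma(u)\gamma\Big(\frac{x-\rho u}s\Big).
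\]
Substituting $x=\rho u+s\xi$, we obtain
\begin{equation}\label{fub}
s^{-1}\,\E W_S(T_\rho f)=\iint\theta_\rho(\rho u+s\xi)\,\gamma(\xi)\,d\xi\;\gamma(u)\,|S^{1/2}Df|(du).
\end{equation}

Fix $u\in\Sigma_{ij}$ and $\xi$. Let $c:=\langle\xi,N_{ij}(u)\rangle$ and $\tau:=|S^{1/2}(e_j-e_i)|$. For $x=\rho u+s\xi$ we have $f_x(y)=f(u+s(y+\rho\xi-su))$. By (A), as $\rho\to1$, this converges to a partition $h$ into two half spaces, labelled $j$ and $i$, of volumes $\Phi(c)$ and $1-\Phi(c)$. In the definition of $W_S(\E h)$, take $\lambda_j-\lambda_i=\tau c$ and let $\lambda_k-\lambda_i\to-\infty$ for $k\neq i,j$. This gives
\[
W_S(\E h)\leq\tau\,\E\max(y_1+c,0)-\tau c\,\Phi(c)=\tau\phi(c)=P_S(h).
\]
Since $W_S$ is upper semicontinuous and $P_S$ is lower semicontinuous, $\limsup_{\rho\to1}\theta_\rho(\rho u+s\xi)\leq1$. The reverse Fatou lemma in \eqref{fub} completes the proof.
\end{proof}

\section{Stability}\label{secstab}

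Fix a partition $f$ of $\R^{n+1}$ with volumes $a$. Write $K=K(a)$, $J=J(a)$, $A_{ij}=A_{ij}(a)$, $M=M(f)$, and
\[
R:=K^{-1}M,\qquad\beta:=J-Q(f),\qquad\delta:=P(f)-J.
\]
Note that $Q(f)=\langle M,R\rangle=\tr(KRR^T)$. By Corollary \ref{moment} we have $\beta\geq0$, and hence $\|R\|^2\leq\|K^{-1}\|Q(f)\leq\Lambda$. Our goal is the inequality $\beta\leq C(a)\delta$.

\begin{lemma}[\textbf{Near Isometry}]\label{iso}
$|RR^T-\Id|^2\leq\sqrt{2\pi}\,(1+\Lambda)\alpha^{-2}\beta$.
\end{lemma}
\begin{proof}
Let $r_{ij}:=|R^T\nu_{ij}|$. Use \eqref{dual}, and then Lemma \ref{area} for the cones $f^*$:
\[
\sum_{i<j}A_{ij}r_{ij}^2=Q(f)\leq W_{RR^T}(a)\leq P_{RR^T}(f^*)\stackrel{\eqref{model}}{=}\sum_{i<j}A_{ij}r_{ij}.
\]
Since $\sum_{i<j}A_{ij}=J$, expanding the square gives $\sum_{i<j}A_{ij}(1-r_{ij})^2\leq\beta$.

The symmetric $m\times m$ matrix with zero diagonal and off-diagonal entries $1-r_{ij}^2$ has the same quadratic form on $E$ as $RR^T-\Id$, since the two forms agree on every $\nu_{ij}$. Therefore
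\[
|RR^T-\Id|^2\leq2\sum_{i<j}(1-r_{ij}^2)^2\leq4(1+\Lambda)\sum_{i<j}(1-r_{ij})^2.
\]
We conclude by \eqref{Alow}.
\end{proof}

\subsection{Symmetrization}

In the next two Lemmas we assume $P(f)<\infty$. Fix $\rho=s=1/\sqrt2$, and define
\[
p(x):=T_\rho f(x),\qquad\Kb:=\sqrt2\,\E K(p).
\]
By Lemma \ref{area} with $S=\Id$, and by \eqref{opnorm} and \eqref{model},
\begin{equation}\label{Kbar}
J\leq\tr\Kb\leq J+\delta,\qquad\|\Kb\|\leq\sqrt{2/\pi}.
\end{equation}

\begin{lemma}\label{Kclose}
$|\Kb-K|^2\leq2\sqrt{2/\pi}\,\delta$.
\end{lemma}
\begin{proof}
Let $V:=\Kb^{-1}K$. Apply \eqref{dual} to $y\mapsto\chi(\lambda(a)+y)$, then Lemma \ref{area}, then \eqref{tangent}:
\[
\langle K,V\rangle\leq W_{VV^T}(a)\leq\sqrt2\,\E W_{VV^T}(p)\leq\tfrac12\tr\big(\Kb(\Id+VV^T)\big)=\tfrac12\tr\Kb+\tfrac12\langle K,V\rangle.
\]
So $\langle K,V\rangle\leq\tr\Kb$, and
\[
|\Kb^{-1/2}(\Kb-K)|^2=\tr\Kb-2J+\langle K,V\rangle\leq2(\tr\Kb-J).
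\]
Now use both parts of \eqref{Kbar}.
\end{proof}

Let $\psi(x):=\lambda(p(x))$, and define a partition of $\R^{n+1}\times E$ by
\[
g(x,y):=\chi(\psi(x)+y).
\]
Its section at $x$ consists of cones with volumes $p(x)$, so $\E g=a$. Let $\widetilde\sigma$ be the image of the measure $\sqrt2\,dx\otimes\sigma$ under $(x,y)\mapsto(x,y-\psi(x))$, and let $\mu:=\gamma\widetilde\sigma$. By the chain rule, with $\nu$ evaluated at $\psi(x)+y$,
\[
Dg=\nu N^T\widetilde\sigma,\qquad\text{where}\quad N:=(b,\nu)/\sqrt2,\quad b:=(\nabla\psi)^T\nu.
\]
We have $K(p)\nabla\psi=\nabla p=M(f_x)$ and $\E\nabla p=M/\sqrt2$. Integrating first in $y$, we find
\begin{equation}\label{mu}
\int\nu\nu^Td\mu=\Kb,\qquad\int\nu b^Td\mu=M,\qquad Y:=\int(1-|b|^2)\,d\mu\geq0.
\end{equation}
The last inequality is Corollary \ref{moment}, applied to each $f_x$. The total mass of $\mu$ is $\tr\Kb$.

\subsection{Dimension Reduction}

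If $f$ consists of cones over a regular simplex, then $g$ is constant along the subspace
\[
Z:=\{(v,-Rv)\colon v\in\R^{n+1}\}.
\]
We now show that this is nearly true whenever $\delta$ is small. Let $\Pi$ be the orthogonal projection onto $Z$, and let $X:=\int|\Pi N|^2d\mu$, which is finite by \eqref{mu}. The idea is that revealing a fraction $t$ of the variance along $Z$ saves area $tX/2$. The resulting fluctuation of the volumes costs only $O(t\delta+t^2X)$.

\begin{lemma}[\textbf{Quantitative Dimension Reduction}]\label{dimred}
$\alpha X+5Y\leq25\delta$.
\end{lemma}
\begin{proof}
For $0<t<1$ and $z\in Z$, define
\[
B_t:=(\Id-t\Pi)^{1/2},\qquad g_{t,z}(\zeta):=g(\sqrt t\,z+B_t\zeta),\qquad q_t(z):=\E g_{t,z}\in\Delta_m^\circ.
\]
Let $\mu_{t,z}$ be $\widetilde\sigma$ multiplied by the Gaussian density with mean $\sqrt t\,z$ and covariance $B_t^2$. Each $\mu_{t,z}$ is bounded by a multiple of $\mu$. When $z$ is a standard Gaussian in $Z$, the averages of $\mu_{t,z}$ and $q_t(z)$ are $\mu$ and $a$. A change of variables gives
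\begin{equation}\label{local}
\begin{gathered}
P(g_{t,z})=\int|B_tN|\,d\mu_{t,z},\qquad M(g_{t,z})=\int\nu(B_tN)^Td\mu_{t,z},\\
\nabla q_t(z)=\sqrt t\int\nu(\Pi N)^Td\mu_{t,z}.
\end{gathered}
\end{equation}

Apply Lemma \ref{area} to each $g_{t,z}$ and average over $z$. Using $|B_tN|\leq\frac12(1+|B_tN|^2)$,
\[
\E J(q_t)\leq\frac12\int\big(1+|N|^2-t|\Pi N|^2\big)\,d\mu=\tr\Kb-\frac Y4-\frac{tX}2.
\]
By Lemma \ref{taylor} and \eqref{Kbar}, it follows that
\begin{equation}\label{gain}
\frac{tX}2+\frac Y4\leq\delta+\sqrt{\pi/2}\,\alpha^{-1}\,\E|q_t-a|^2.
\end{equation}

To control the last term, we first bound $\nabla q_t$. By \eqref{local}, the matrix $\int\nu\nu^Td\mu_{t,z}$ is the restriction of $\sqrt2\,M(g_{t,z})B_t^{-1}$ to $\{0\}\times E$. By \eqref{opnorm}, its operator norm is at most $\sqrt{2/(\pi(1-t))}$. The Cauchy--Schwarz inequality, applied to each column of $\nabla q_t$, then gives
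\begin{equation}\label{grad}
\E|\nabla q_t|^2\leq t\,\E\Big[\Big\|\int\nu\nu^Td\mu_{t,z}\Big\|\int|\Pi N|^2d\mu_{t,z}\Big]\leq t\sqrt{\frac2{\pi(1-t)}}\,X.
\end{equation}

Next, $q_t=T_{\sqrt t}\,q$ on $Z$, where $q(z)$ is the conditional expectation of $g(\zeta)$ given $\Pi\zeta=z$. Let $h_k$ be the squared norm of the degree $k$ part of the Hermite expansion of $q$. Then
\[
\E|q_t-a|^2=\sum_{k\geq1}t^kh_k,\qquad\E|\nabla q_t|^2=\sum_{k\geq1}kt^kh_k.
\]
The linear part of $q$ is the restriction of $M(g)$ to $Z$. By \eqref{mu}, it sends $(v,-Rv)$ to $(K-\Kb)Rv/\sqrt2$. So $h_1\leq\frac12|\Kb-K|^2\leq\sqrt{2/\pi}\,\delta$ by Lemma \ref{Kclose}. For $t\leq2/3$, comparison with \eqref{grad} at the parameter $2/3$ yields
\[
\E|q_t-a|^2\leq th_1+\frac12\Big(\frac{3t}2\Big)^2\E|\nabla q_{2/3}|^2\leq\sqrt{\frac2\pi}\Big(t\delta+\frac{3\sqrt3}4t^2X\Big).
\]
Insert this into \eqref{gain} with $t=\alpha/5$. Since $3\sqrt3/4<13/10$, we get $\frac6{125}\alpha X+\frac14Y\leq\frac65\delta$, which implies the Lemma.
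\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
We already know that $\beta\geq0$, and $\beta=0$ for cones by \eqref{model}. Conversely, suppose $\beta=0$. Then $RR^T=\Id$ by Lemma \ref{iso}, so
\[
\E\langle f(x),\lambda(a)+Rx\rangle=\langle a,\lambda(a)\rangle+J=\E\max_i(\lambda(a)+Rx)_i.
\]
Thus $f(x)=\chi(\lambda(a)+Rx)$ almost everywhere. That is, $f$ consists of cones over a regular simplex.

To prove $\beta\leq C(a)\delta$, we may assume $P(f)<\infty$. Since $\langle N,(v,-Rv)\rangle=\langle b-R^T\nu,v\rangle/\sqrt2$ and $\|R\|^2\leq\Lambda$, we have $|b-R^T\nu|^2\leq2(1+\Lambda)|\Pi N|^2$. By Lemma \ref{dimred} and \eqref{mu},
\begin{align*}
\frac{50(1+\Lambda)}\alpha\,\delta&\geq Y+\int|b-R^T\nu|^2d\mu=\tr\Kb-2\langle M,R\rangle+\tr(\Kb RR^T)\\
&=\beta+2(\tr\Kb-J)+\langle\Kb-K,RR^T-\Id\rangle.
\end{align*}
The middle term is nonnegative by \eqref{Kbar}. By Lemmas \ref{iso} and \ref{Kclose}, the last term has absolute value at most
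\[
\frac2\alpha\sqrt{(1+\Lambda)\beta\delta}\leq\frac\beta4+\frac{4(1+\Lambda)}{\alpha^2}\,\delta.
\]
Rearranging gives $\beta\leq C(a)\delta$. Finally, the value of $P+\kappa Q$ at $f$ exceeds its value at the cones by $\delta-\kappa\beta\geq(1/C(a)-\kappa)\beta$. This proves the last assertion.
\end{proof}

\section{Proof of Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By symmetry, $K=\frac J{m-1}\Id$. So $\Lambda=m-1$, and $\sum_i|z^{(i)}|^2=\frac J{m-1}Q$. By \eqref{pen}, the functional in Problem \ref{prob} equals $\sqrt\pi\,(P+\kappa Q)$ plus a constant, where
\[
\kappa=\frac{\epsilon J}{\sqrt2\,(m-1)},\qquad\text{while}\qquad C(a)=\frac43m^2(50+4m).
\]
By Theorem \ref{stab}, it suffices to check that $\kappa C(a)<1$.

For every $m\geq3$ we have $C(a)<28m^3$, and $\frac J{m-1}=\|K\|\leq\pi^{-1/2}$ by \eqref{opnorm}. So $\epsilon\leq\frac1{12m^3}$ gives $\kappa C(a)<28/(12\sqrt{2\pi})<1$.

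Now let $m\leq4$ and $\epsilon\leq\frac1{100m}$. In $\R^{m-1}$, the interfaces of the cones are three rays if $m=3$. If $m=4$, they are six planar sectors of angle $\arccos(-1/3)<2\pi/3$. In both cases $\sqrt\pi J=\Area(\Omega^*)\leq m/2$, and hence
\[
\kappa\leq\frac1{200\sqrt{2\pi}\,(m-1)}<\frac1{500(m-1)}.
\]
This suffices, since $C(a)=744<1000$ when $m=3$, and $C(a)=1408<1500$ when $m=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $f^*(x)=\chi(\lambda+Ux)$, with $\lambda=\lambda(a)$ and $UU^T=\Id$, minimizes Problem \ref{prob} for some $\epsilon>0$. We show that the volumes are equal.

Fix $i\neq j$. Rotate so that $\Sigma_{ij}$ lies in $\{x_1=c\}$, with $\Omega_i$ on the side $x_1<c$, and write $x=(x_1,x')$. Let $h(x')$ be smooth and compactly supported in the relative interior of $\Sigma_{ij}$, with $\E h=0$. For small $|t|$, replace $\Sigma_{ij}$ by the graph
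\[
\Phi(x_1)=\Phi(c)+th(x').
\]
All volumes are preserved exactly. At $t=0$, the derivative of the area is $-\sqrt{2\pi}\,c\,\E h=0$. The derivatives of $z^{(i)}$ and $-z^{(j)}$ both equal $(0,\E[x'h])$. By \eqref{pen} and minimality,
\[
\E\big[\langle z^{(i)}-z^{(j)},(0,x')\rangle\,h(x')\big]=0
\]
for every such $h$. So $z^{(i)}-z^{(j)}$ is normal to $\Sigma_{ij}$.

The normal is $U^T\nu_{ij}$, and $z^{(j)}-z^{(i)}=\sqrt2\,U^TK\nu_{ij}$ by \eqref{model}. Thus $K\nu_{ij}$ is parallel to $\nu_{ij}$. Since $m\geq3$, we can pick $k\neq i,j$. The $k$-th coordinate of $K\nu_{ij}$ vanishes, which means that $A_{ik}=A_{jk}$. By the integral formula in the proof of Lemma \ref{taylor},
\[
0=A_{ik}-A_{jk}=2\int_\R\Big[\frac\phi\Phi(t-\lambda_i)-\frac\phi\Phi(t-\lambda_j)\Big]\phi(t-\lambda_k)\prod_{l\neq k}\Phi(t-\lambda_l)\,dt.
\]
The function $\phi/\Phi$ is strictly decreasing, so $\lambda_i=\lambda_j$. Therefore $a_i=a_j$.
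\end{proof}

\end{document}
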